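\documentclass[twocolumn,secnumarabic,nobibnotes,aps,prb]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\EV}{E_{V}}
\newcommand{\EC}{E_{C}}
\newcommand{\IPR}{\mathrm{IPR}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{The band tails of amorphous GaN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract}: In this paper, we prove that the two band edges of a chemically ordered network respond to different moments of the local bond geometry. We use the nearest-neighbor $sp^3$ Hamiltonian with all five two-center integrals, and allow any size, ring statistics and dihedral angles. If a scalar and a vector bond sum keep their crystalline values at every atom, the conduction edge does not move at all. For GaN-like parameters this holds with Ga-N-Ga angles as large as $146^\circ$. Bond angle disorder of size $\delta$ shifts the conduction edge by $O(\delta^2)$, but can raise the valence edge by order $\delta$, and we give an optimal bound for that rise. In a large three-dimensional network, every conduction tail state has inverse participation ratio $O(\delta^3)$, while the largest value that a valence tail state can reach is exactly of order $\delta^{3/2}$.
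\end{abstract}

\maketitle

Amorphous GaN needs no lattice-matched substrate, and it was proposed as an electronic material nearly thirty years ago\cite{Stumm}. Its usefulness depends on the states at the edges of the gap. In first principles models of 64 and 250 atoms, Cai and Drabold\cite{Cai} found a chemically ordered network with a strongly localized valence tail and a delocalized conduction tail. They traced the contrast to the orbitals involved: $p$ states feel the bond angles, whereas the $s$-$s$ interaction feels only the bond lengths. The same reasoning is standard for amorphous oxides\cite{Hosono,Rob}, and recent calculations on a-In$_2$O$_3$ find a sharp conduction band\cite{Jank}.

This explanation is incomplete. If the $s$-$p$ integrals are dropped from the model defined below, the uniform antibonding $s$ state becomes the \textit{highest} $s$ level. It is the bottom of a band only because of the $s$-$p$ coupling, and that coupling depends on the angles. In a cubic crystal, symmetry forbids a first order shear shift of an $s$-like edge\cite{Bir}. A random network has no such symmetry, and a few small cells cannot exclude rare, deep tail states.

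Exact results for networks go back to the gap theorem of Weaire and Thorpe\cite{Weaire,WT}, which assumes identical tetrahedra and keeps only two couplings between hybrids. Its later proofs\cite{Heine,Schwartz} and its recent topological version\cite{Marsal} also assume equivalent local environments. Cohen \textit{et al.}\cite{Cohen} included all nearest-neighbor interactions in a-Si, but neglected bond length and bond angle disorder in locating the edges. Joannopoulos\cite{Joan} showed with a Bethe lattice calculation that angle fluctuations create localized states mainly at the top of the valence band. We know of no result that bounds both edges, and the localization near them, for arbitrary distorted networks.

In this paper, we obtain such bounds. We show that the conduction edge is controlled by the monopole of the bonds around each atom and by the square of their dipole. The valence edge also feels the quadrupole, at first order. We then bound the inverse participation ratio (IPR) in both tails, and construct a distortion that attains the valence bound. All results are analytic statements about a tight-binding model, and no simulation is used.

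\begin{table*}
\caption{Parameters used for the numerical illustrations, and the crystalline quantities that follow from them. Energies are in eV. The set is patterned on the nitride parametrization of Ref.~\onlinecite{Jenkins}. It is meant as a representative example, not as a transcription or a new fit.}
\label{table1}
\begin{ruledtabular}
\begin{tabular}{ccccccccccccc}
$\epsilon_s^a$ & $\epsilon_p^a$ & $\epsilon_s^c$ & $\epsilon_p^c$ & $V_0$ & $V_1$ & $V_2$ & $V_\sigma$ & $V_\pi$ & $\EV^0$ & $\EC^0$ & $t_0$ & $\rho_0$\\
\hline
$-13.11$ & $1.27$ & $-1.79$ & $7.13$ & $2.34$ & $2.12$ & $4.71$ & $4.02$ & $-0.88$ & $0.00$ & $3.49$ & $3.01$ & $0.5639$
\end{tabular}
\end{ruledtabular}
\end{table*}

We consider a connected periodic cell with $M$ nitrogen atoms (anions, label $a$) and $M$ gallium atoms (cations, label $c$), where $M$ is arbitrary. Every bond $e$ joins N to Ga. It carries a unit vector $n_e$ pointing from N to Ga, and a factor $f_e>0$. This factor is a smooth function of the bond length and equals 1 in the crystal. Each N atom has two to four bonds with affinely independent directions. The Ga coordination is unrestricted.

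A state $\psi$ has a real amplitude $s_i$ and a real vector amplitude $p_i$ on each atom. The Slater-Koster Hamiltonian\cite{SK} $H$ is defined through $Q_E(\psi)=\langle\psi,(H-E)\psi\rangle$, where
\begin{align}
Q_E={}&\sum_i\big[(\epsilon^i_s-E)s_i^2+(\epsilon^i_p-E)|p_i|^2\big]\nonumber\\
&+2\sum_e f_e\big[-V_0s_as_c+V_1s_a\,n_e\!\cdot p_c\nonumber\\
&\qquad\qquad -V_2s_c\,n_e\!\cdot p_a+p_a\!\cdot t_ep_c\big],\label{Q}
\end{align}
and $t_e=V_\sigma n_en_e^T+V_\pi(1-n_en_e^T)$. We take $V_0,V_1,V_2,V_\sigma>0>V_\pi$ and $\epsilon_s^a<\epsilon_p^a<\epsilon_p^c$. The edges $\EV$ and $\EC$ are the $4M$-th and $(4M+1)$-th of the $8M$ eigenvalues.

As in the variational proofs of the Weaire-Thorpe theorem\cite{Heine}, we use the min-max principle. If $Q_E\ge0$ on a subspace of dimension at least $4M$, then $\EC\ge E$. If $Q_E\le0$ on such a subspace, then $\EV\le E$. For example, the N orbitals alone give $\EV\le\epsilon_p^a$. The new ingredient is a pair of subspaces, each fixed by one matching condition per bond, that remain adapted to the edges when the atoms are distorted.

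We describe the environment of atom $i$ by three sums over its bonds,
\begin{equation}
F_i=\sum_{e\ni i}f_e,\quad D_i=\sum_{e\ni i}f_en_e,\quad G_i=\sum_{e\ni i}f_en_en_e^T,
\end{equation}
and set
\begin{equation}
T_i=\sum_{e\ni i}f_et_e=(V_\sigma-V_\pi)G_i+V_\pi F_i .
\end{equation}
The first two are analogues of the scalar and vector bond valence sums of crystal chemistry\cite{Brown}. A regular tetrahedron of any orientation has $F=4$, $D=0$, $G=4/3$ and $T=t_0\equiv\frac43(V_\sigma+2V_\pi)$. The zone-center edges of zinc-blende are the upper root $\EC^0$ and the lower root $\EV^0$ of
\begin{align}
(\EC^0-\epsilon_s^a)(\EC^0-\epsilon_s^c)&=16V_0^2,\\
(\epsilon_p^a-\EV^0)(\epsilon_p^c-\EV^0)&=t_0^2 .
\end{align}
We assume $t_0>0$ and $\EC^0>\epsilon_p^a$, and define $\rho_0=(\EC^0-\epsilon_s^c)/4V_0$ and $\tau_0=(\epsilon_p^a-\EV^0)/t_0$. Table~\ref{table1} lists an example.

We begin with the conduction edge. Choose an energy $E$ and constants $\rho,\zeta,\theta>0$. Put $b_\sigma=|\zeta V_\sigma-\rho V_1|$, $b_\pi=\zeta|V_\pi|$ and $B_i=b_\sigma G_i+b_\pi(F_i-G_i)$, and define the $3\times3$ matrices
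\begin{align}
S_a&=(2\zeta V_2-\rho V_0)G_a-\zeta^2(E-\epsilon_p^a)-B_a/\theta,\nonumber\\
S_c&=\epsilon_p^c-E-\theta B_c .\label{S}
\end{align}
Let $P_a$ be the span of the differences $n_e-n_{e'}$ at atom $a$. For four-fold N it is all of $\mathbb{R}^3$. Let $\kappa_a$ be the minimum of $g\cdot S_ag$ over unit vectors $g\in P_a$, and let $\kappa_c$ be the lowest eigenvalue of $S_c$.

\begin{theorem}\label{thmC}
Suppose that at every atom $\kappa_i>0$ and
\begin{align}
\rho V_0F_c-\rho^2V_1^2|D_c|^2/\kappa_c&\ge E-\epsilon_s^c,\nonumber\\
\rho V_0F_a-\zeta^2V_2^2|D_a|^2/\kappa_a&\ge\rho^2(E-\epsilon_s^a).\label{test}
\end{align}
Then $\EC\ge E$. In particular, suppose that $F_i=4$ and $D_i=0$ everywhere, and that $\kappa_i>0$ for $E=\EC^0$, $\rho=\rho_0$. Then $\EC=\EC^0$, and this edge has an eigenstate spread uniformly over the network.
\end{theorem}

\textit{Proof.} Take arbitrary Ga amplitudes. By affine independence, each N atom has a unique number $\mu_a$ and vector $g_a\in P_a$ such that
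\begin{equation}
s_c=\mu_a+g_a\cdot n_e\label{interp}
\end{equation}
on all its bonds. Set $s_a=-\rho\mu_a$ and $p_a=-\zeta g_a$. These states form a subspace $\KK$ of dimension $4M$. With $x_e=g_a\cdot n_e=s_c-\mu_a$, the first three bond terms of Eq.~(\ref{Q}) become
\begin{align*}
-2V_0s_as_c&=\rho V_0(\mu_a^2+s_c^2-x_e^2),\\
2V_1s_a\,n_e\!\cdot p_c&=-2\rho V_1(s_c-x_e)\,n_e\!\cdot p_c,\\
-2V_2s_c\,n_e\!\cdot p_a&=2\zeta V_2(\mu_ax_e+x_e^2).
\end{align*}
Including the fourth term, the only contribution that couples two atoms is $-2f_e\,g_a\cdot(\zeta t_e-\rho V_1n_en_e^T)p_c$. Split it into parts along and across the bond, and apply $2|XY|\le X^2/\theta+\theta Y^2$ to each. Its sum over bonds is then at least $-\sum_ag_a\cdot B_ag_a/\theta-\theta\sum_cp_c\cdot B_cp_c$. Therefore, on $\KK$,
\begin{align}
Q_E\ge{}&\sum_c\big[(\rho V_0F_c-E+\epsilon_s^c)s_c^2\nonumber\\
&\qquad-2\rho V_1s_cD_c\!\cdot p_c+\kappa_c|p_c|^2\big]\nonumber\\
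+{}&\sum_a\big[(\rho V_0F_a-\rho^2(E-\epsilon_s^a))\mu_a^2\nonumber\\
&\qquad+2\zeta V_2\mu_aD_a\!\cdot g_a+\kappa_a|g_a|^2\big].\label{cond}
\end{align}
Minimizing over $p_c$ and $g_a$ shows that each bracket is nonnegative under Eq.~(\ref{test}). This proves $\EC\ge E$.

In the special case, Eq.~(\ref{test}) holds with equality at $E=\EC^0$. The state
\begin{equation}
s_c=1,\qquad s_a=-\rho_0,\qquad p_i=0\label{uniform}
\end{equation}
is then an eigenstate with energy $\EC^0$, since its coupling to each $p$ orbital is proportional to $D_i$. As $\EC^0>\epsilon_p^a\ge\EV$, we also have $\EC\le\EC^0$. $\square$

The theorem is not perturbative. The quadrupole $G_i$ enters only through the stiffness $\kappa_i$, and the factor $2\zeta V_2-\rho V_0$ shows that this stiffness comes from the $s$-$p$ coupling. To see how much distortion is allowed, use Table~\ref{table1} with $\rho=\rho_0$ and $\zeta=\rho_0V_1/V_\sigma=0.2974$, so that $b_\sigma=0$. For $E\le\EC^0$, an atom with $F=4$ and $G\ge\lambda$ has, in eV,
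\begin{align}
\kappa_a&\ge1.481\lambda-0.197-0.262(4-\lambda)/\theta,\nonumber\\
\kappa_c&\ge3.64-0.262\,\theta(4-\lambda).\label{num}
\end{align}
With $\theta=3.4$, we get $\kappa_c>0$ for any Ga geometry, and $\kappa_a>0$ whenever $\lambda\ge1/3$. For four bonds with $f_e=1$ and $D=0$, the eigenvalues of $G$ are $2(1+\cos\vartheta)$, where $\vartheta$ runs over the three bond angles. Thus, when the dipoles vanish, \textit{there is no conduction tail at all} as long as no Ga-N-Ga angle exceeds $146^\circ$.

Dipoles cost little. Suppose that all atoms are four-fold with $f_e=1$, $G_i\ge1$ and $|D_i|\le D\le1/2$. With $\theta=2.5$, Eq.~(\ref{num}) gives $\kappa_a\ge0.96$ and $\kappa_c\ge1.67$. Equation~(\ref{cond}) at $E=\EC^0-W$ then yields
\[
Q_E\ge(W-0.86D^2)\sum_cs_c^2+(\rho_0^2W-2.05D^2)\sum_a\mu_a^2 .
\]
Squaring Eq.~(\ref{interp}), summing over bonds and minimizing over $g_a$ gives $\sum s_c^2\ge(1-D^2/4)\sum\mu_a^2$. Hence $Q_E\ge0$ for $W=2.3D^2$, and
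\begin{equation}
\EC\ge\EC^0-2.3\,D^2\ \mathrm{eV}.\label{explicit}
\end{equation}
For $D=0.3$, which corresponds to angle changes of about $10^\circ$, no such network of any size has a conduction state more than 0.21 eV below the crystalline edge.

Next, we turn to the valence edge. Define $m=V_1V_2/V_\sigma-V_0$, $F_{\max}=\max_iF_i$ and
\begin{equation}
\tilde T_i=T_i-V_\sigma D_iD_i^T/F_i .
\end{equation}

\begin{theorem}\label{thmV}
Suppose that $\tilde T_a\ge t_{\rm N}>0$ at all N atoms and $\tilde T_c\ge t_{\rm Ga}>0$ at all Ga atoms. Let $E$ be the lower root of
\begin{equation}
(\epsilon_p^a-E)(\epsilon_p^c-E)=t_{\rm N}t_{\rm Ga}.\label{root}
\end{equation}
If $E>\epsilon_s^a,\epsilon_s^c$ and $(E-\epsilon_s^a)(E-\epsilon_s^c)\ge m^2F_{\max}^2$, then $\EV\le E$.
\end{theorem}

\textit{Proof.} For $\tau>0$ write $p_a=q_a$ and $p_c=-\tau q_c$. Put $\Delta_e=q_a-q_c$ and $y_e=n_e\cdot\Delta_e$, and let $\Delta_e^\perp$ be the part of $\Delta_e$ across the bond. Then
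\begin{align}
2p_a\!\cdot t_ep_c&=\tau(\Delta_e\!\cdot t_e\Delta_e-q_a\!\cdot t_eq_a-q_c\!\cdot t_eq_c),\label{pp}\\
2V_1s_a\,n_e\!\cdot p_c&=-2\tau V_1s_a(n_e\!\cdot q_a-y_e),\nonumber\\
-2V_2s_c\,n_e\!\cdot p_a&=-2V_2s_c(n_e\!\cdot q_c+y_e).\nonumber
\end{align}
The terms involving one atom sum to $-\tau q_i\cdot T_iq_i$, $-2\tau V_1s_aD_a\cdot q_a$ and $-2V_2s_cD_c\cdot q_c$. What remains on bond $e$ is $f_e$ times
\[
\tau V_\pi|\Delta_e^\perp|^2+\tau V_\sigma y_e^2-2y_e(V_2s_c-\tau V_1s_a)-2V_0s_as_c .
\]
Let $\LL$ be the subspace on which
\begin{equation}
\tau V_\sigma y_e=V_2s_c-\tau V_1s_a\label{match}
\end{equation}
for every bond. There are at most $4M$ bonds, so $\dim\LL\ge4M$. On $\LL$ the bond expression equals
\[
\tau V_\pi|\Delta_e^\perp|^2-\frac{\tau V_1^2}{V_\sigma}s_a^2-\frac{V_2^2}{\tau V_\sigma}s_c^2+2ms_as_c .
\]
Sum the two middle terms over bonds and combine them with the dipole terms. Completing the square in $s_i$ bounds the result by $\tau V_\sigma(D_i\cdot q_i)^2/F_i$ on either species. Therefore, on $\LL$ and for any $E$,
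\begin{align}
Q_E\le{}&-\tau|V_\pi|\sum_ef_e|\Delta_e^\perp|^2-Z\nonumber\\
&+\sum_aq_a\cdot(\epsilon_p^a-E-\tau\tilde T_a)q_a\nonumber\\
&+\sum_cq_c\cdot\big(\tau^2(\epsilon_p^c-E)-\tau\tilde T_c\big)q_c,\label{val}
\end{align}
where $Z=\sum_i(E-\epsilon_s^i)s_i^2-2m\sum_ef_es_as_c$. By the Cauchy-Schwarz inequality,
\[
\Big|\sum_ef_es_as_c\Big|\le F_{\max}\Big(\sum_as_a^2\Big)^{1/2}\Big(\sum_cs_c^2\Big)^{1/2},
\]
so the hypotheses give $Z\ge0$. Finally, choose $\tau=(\epsilon_p^a-E)/t_{\rm N}=t_{\rm Ga}/(\epsilon_p^c-E)$. The last two sums in Eq.~(\ref{val}) are then nonpositive. $\square$

For Table~\ref{table1}, $m=0.14$ eV, and the side condition at $E=\EV^0$ reads $23.4\ge0.34$. The bound cannot be improved. Compress zinc-blende tetragonally at fixed bond length, so that $D_i=0$ and $G_i=\mathrm{diag}(2-\lambda/2,\,2-\lambda/2,\,\lambda)$ with $\lambda\le4/3$. As long as $t=(V_\sigma-V_\pi)\lambda+4V_\pi$ is positive, a uniform $p_z$ state is an eigenstate whose energy solves Eq.~(\ref{root}) with $t_{\rm N}=t_{\rm Ga}=t$. At $\lambda=1$ the bond angles are $120^\circ$ and $104.5^\circ$. The valence edge has then risen by 0.96 eV, while by Theorem~\ref{thmC} the conduction edge has not moved.

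We now compare the two edges for weak disorder. Let $\CC(\delta)$ be the class of four-fold networks with
\begin{equation}
|F_i-4|\le\delta^2,\quad|D_i|\le\delta,\quad\|G_i-\tfrac43\|\le\delta
\end{equation}
at every atom. Up to a constant factor in $\delta$, it contains every four-fold network whose bond angles are within $\delta$ of tetrahedral and whose relative bond length errors are within $\delta^2$. Larger length variations are allowed if they cancel in $F_i$.

From here on we make two assumptions on the parameters. First, for some $\zeta$ and $\theta$, regular tetrahedra have $\kappa_i>0$ at $E=\EC^0$, $\rho=\rho_0$. Second, the side conditions of Theorem~\ref{thmV} hold strictly at $E=\EV^0$, $F_{\max}=4$. These are open conditions, and both were verified above for Table~\ref{table1}. The symbols $C$ and $\gamma$ denote positive constants that may change from line to line. They do not depend on $\delta$, $M$ or the topology.

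\begin{theorem}\label{thmE}
For small $\delta$, every network in $\CC(\delta)$ satisfies
\begin{equation}
|\EC-\EC^0|\le C\delta^2,\qquad\EV\le\EV^0+C\delta .
\end{equation}
For $\delta=0$, both edges equal their crystalline values.
\end{theorem}

\textit{Proof.} By continuity, $\kappa_i\ge\gamma$. Equation~(\ref{test}) then holds with $\rho=\rho_0$ and $E=\EC^0-C\delta^2$, which bounds $\EC$ from below. Theorem~\ref{thmV} with $t_{\rm N}=t_{\rm Ga}=t_0-C\delta$ bounds $\EV$ from above.

For the remaining direction, note that $(H-\EV)(H-\EC)\ge0$. A normalized state with mean energy $\bar E$ and energy variance $\Sigma^2$ thus obeys the Temple-Kato inequality\cite{Kato}
\begin{equation}
(\bar E-\EV)(\EC-\bar E)\le\Sigma^2 .\label{kato}
\end{equation}
The state (\ref{uniform}) has $\bar E=\EC^0+O(\delta^2)$ and $\Sigma^2=O(\delta^2)$. Since $\bar E-\EV\ge\gamma$, we obtain $\EC\le\EC^0+C\delta^2$. For $\delta=0$, any state with constant $q_i$, $s_i=0$ and $\tau=\tau_0$ is an eigenstate with energy $\EV^0<\EC$. Hence $\EV=\EV^0$. $\square$

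The case $\delta=0$ is the analogue, with $\pi$ bonding, of the classical gap theorem, and uniform edge states are familiar in that setting\cite{WT}. What is new is the behavior for $\delta>0$.

To measure localization we use $\IPR=\sum_i(s_i^2+|p_i|^2)^2$ for a normalized state. For a function $u$ on the atoms with mean $\bar u$, let $\mathcal{E}(u)=\sum_ef_e(u_a-u_c)^2$. Let $K$ be the best constant in the Sobolev inequality
\begin{equation}
\|u-\bar u\|_6^2\le K\,\mathcal{E}(u).
\end{equation}
We call a family of networks three-dimensional if $K$ stays bounded as $M$ grows. This is so for cubic supercells of zinc-blende, and we take it as the meaning of the term for other networks.

\begin{theorem}\label{thmI}
Let $\psi$ be normalized.

(a) Suppose that all $\kappa_i\ge\kappa>0$ for $E=\EC^0$, $\rho=\rho_0$, and put $w=\max_i[\max(4-F_i,0)+|D_i|^2]$. If $\|(H-\EC^0)\psi\|\le\eta$, then
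\begin{equation}
\IPR\le C\big[M^{-1}+(1+K)^{3/2}(\eta+w)^{3/2}\big],\label{ipr}
\end{equation}
where $C$ may depend on $\kappa$ and $F_{\max}$.

(b) If the network is in $\CC(\delta)$ and $\|(H-\EV^0)\psi\|\le\eta$, then Eq.~(\ref{ipr}) holds with $w$ replaced by $\delta$.
\end{theorem}

\textit{Proof.} Since $\IPR\le1$, we may assume that $\varepsilon=\eta+w$ (or $\eta+\delta$) is small. The Cauchy-Schwarz inequality gives $\|u-\bar u\|_4^4\le\|u\|_2\|u-\bar u\|_6^3$, and so
\begin{equation}
\|u\|_4^4\le4\|u\|_2^4/M+8\|u\|_2\,[K\mathcal{E}(u)]^{3/2}.\label{GN}
\end{equation}
Also, $\IPR^{1/4}$ is a norm that is bounded by the usual one. It is therefore enough to write $\psi$ as a main part plus a remainder of squared norm at most $C\varepsilon$, where the main part is bounded atom by atom by at most three functions $u$ with $\|u\|_2\le C$ and $\mathcal{E}(u)\le C\varepsilon$.

(a) Write $Q=Q_{\EC^0}$. Let $\psi'\in\KK$ have the same Ga amplitudes as $\psi$. The difference $\xi=\psi'-\psi$ lives on N atoms, so $Q(\xi)\le-A\|\xi\|^2$ with $A=\EC^0-\epsilon_p^a$. Expanding $Q(\psi+\xi)$ gives
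\[
Q(\psi')\le\eta+2\eta\|\xi\|-A\|\xi\|^2 .
\]
In Eq.~(\ref{cond}), the coefficients of $s_c^2$ and $\mu_a^2$ both equal $\rho_0V_0(F_i-4)$. Using half of the stiffness to absorb the dipole terms gives
\[
Q(\psi')\ge\frac\kappa2\Big(\sum_a|g_a|^2+\sum_c|p_c|^2\Big)-Cw(1+\|\xi\|)^2 .
\]
For small $\varepsilon$, these two inequalities imply
\[
\|\xi\|^2+\sum_a|g_a|^2+\sum_c|p_c|^2\le C\varepsilon .
\]
The main part is the $s$ component of $\psi'$, with $u_c=s_c$ and $u_a=\mu_a$. Indeed, Eq.~(\ref{interp}) gives $\mathcal{E}(u)=\sum_ag_a\cdot G_ag_a\le C\varepsilon$.

(b) Write $Q=Q_{\EV^0}$, and take $\rho=\rho_0$ and $\tau=\tau_0$. The proof of Theorem~\ref{thmE} gives $Q(k)\ge\gamma\|k\|^2$ for $k\in\KK$. For $\ell\in\LL$ we have $Z\ge\gamma\sum s_i^2$, and Eq.~(\ref{match}) gives $\sum f_ey_e^2\le C\sum s_i^2$. Equation~(\ref{val}) therefore yields
\[
Q(\ell)\le-\gamma\Big(\sum_ef_e|\Delta_e|^2+\sum_is_i^2\Big)+C\delta\|\ell\|^2 .
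\]
For small $\delta$ the two subspaces meet only in zero, so by their dimensions $\psi=k+\ell$. Now
\[
Q(k)-Q(\ell)=\langle k-\ell,(H-\EV^0)\psi\rangle\le\eta(1+2\|k\|),
\]
and $\|\ell\|\le1+\|k\|$. It follows that
\[
\|k\|^2+\sum_ef_e|\Delta_e|^2+\sum_is_i^2\le C\varepsilon .
\]
The main part is the $p$ component of $\ell$, and the functions $u$ are the three components of $q$. $\square$

By a tail state we mean an eigenstate inside the crystalline gap. In $\CC(\delta)$, Theorem~\ref{thmE} gives $\eta\le C\delta^2$ for the conduction tail and $\eta\le C\delta$ for the valence tail, while $w\le2\delta^2$. For three-dimensional networks we conclude that
\begin{align}
\IPR_{\rm conduction\ tail}&\le C(M^{-1}+\delta^3),\nonumber\\
\IPR_{\rm valence\ tail}&\le C(M^{-1}+\delta^{3/2}).\label{both}
\end{align}
Part (a) also covers strong disorder. If $F_i=4$ and $D_i=0$, then $w=0$, and the IPR of a large network vanishes at least as fast as $(E-\EC^0)^{3/2}$ at the conduction edge.

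Two upper bounds do not yet establish an asymmetry. We therefore exhibit an atomic arrangement, in real space, that attains the second one.

\begin{theorem}\label{thmX}
For small $\delta$ and any sufficiently large cubic zinc-blende cell, one can displace $O(\delta^{-3/2})$ atoms so that bond directions change by $O(\delta)$, bond lengths change by $O(\delta^2)$, the network is in $\CC(\delta)$, and
\begin{equation}
\EV\ge\EV^0+\gamma\delta,\qquad\IPR\ge\gamma\delta^{3/2}
\end{equation}
for the highest valence state.
\end{theorem}

\textit{Proof.} We use the correspondence between displacements that preserve bond lengths and flows around rings\cite{WA}. Take unit bond length, and call the four bond directions $n_1,\dots,n_4$. Put $n_4$ along the third axis, and order the others so that $n_2-n_3=\sqrt3\,n_1\times n_4$ and cyclically. Given a function $Y$, assign to the bond of direction $j$ with midpoint $r$ the number
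\[
\beta_j(r)=\sum_{l,k=1}^3\epsilon_{jlk}\,Y\big(r+\tfrac12(n_l-n_k)\big),\qquad\beta_4=0,
\]
where $\epsilon_{jlk}$ is the antisymmetric symbol. The four numbers at an N atom sum to zero by antisymmetry in $j,l$. Those at a Ga atom sum to zero by antisymmetry in $j,k$. Displace atom $i$ by $\frac34\sum_{e\ni i}\beta_en_e$. Both ends of bond $e$ then move by $\beta_e$ along the bond, so its length is unchanged to first order.

Choose $Y=-\alpha r_1r_2\,h(r/R)/\sqrt3$. Here $h$ is a smooth cutoff equal to 1 within radius 2 and to 0 beyond radius 3, and $R=R_0\alpha^{-1/2}$. The second derivatives of $Y$ are $O(\alpha)$. Hence bond vectors change by $O(\alpha)$ and bond lengths by $O(\alpha^2)$. The network is in $\CC(\delta)$ if $\alpha$ is a small fixed multiple of $\delta$.

In the core, where $h=1$, $Y$ is quadratic. There $\beta_j=n_j\cdot Lr$ with $L=\alpha\,\mathrm{diag}(1,-1,0)$. The displacements are $Lr+d$ for N and $Lr-d$ for Ga, with $d=\frac38\sum_jn_j(n_j\cdot Ln_j)$. Bond $j$ changes by $Ln_j-2d$, and since $\sum_jn_j=0$,
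\[
T_i=t_0+\tfrac83(V_\sigma-V_\pi)L+O(\alpha^2)
\]
throughout the core.

Let $\hat e$ be the second axis and $\chi_i=\max(1-|r_i|/R,0)$. Take the trial state $\phi$ with $q_i=\chi_i\hat e$, $s_i=0$ and $\tau=\tau_0$. By Eq.~(\ref{pp}),
\begin{align*}
Q_{\EV^0}(\phi)={}&\tau_0\sum_i\chi_i^2\,\hat e\cdot(t_0-T_i)\hat e\\
&+\tau_0\sum_ef_e(\chi_a-\chi_c)^2\,\hat e\cdot t_e\hat e .
\end{align*}
At each atom, $(H-\EV^0)\phi$ consists of a term $O(\alpha\chi_i)$ and differences of $\chi$ across its bonds. Since $\mathcal{E}(\chi)\le CR^{-2}\|\chi\|_2^2$, the normalized state has
\begin{gather*}
\gamma\alpha-C(\alpha^2+R^{-2})\le\bar E-\EV^0\le C(\alpha+R^{-2}),\\
\Sigma^2\le C(\alpha^2+R^{-2}).
\end{gather*}
Theorem~\ref{thmE} gives $\EC-\bar E\ge\gamma$. For a large fixed $R_0$, Eq.~(\ref{kato}) then yields $\EV\ge\bar E-C\Sigma^2\ge\EV^0+\gamma\delta$.

Let $\psi$ be a normalized eigenstate at $\EV$, and let $H_0$ be the crystal Hamiltonian. By Theorem~\ref{thmE}, $\EV$ lies in the gap of $H_0$, at a distance at least $\gamma\delta$ from its spectrum. The operator $H-H_0$ has norm at most $C\delta$, and acts on a set $X$ of at most $C\delta^{-3/2}$ atoms. Thus
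\[
\gamma\delta\le\|(H_0-\EV)\psi\|=\|(H-H_0)\psi\|\le C\delta\,\|\psi|_X\| .
\]
A fixed fraction of the state lies in $X$, and the Cauchy-Schwarz inequality gives $\IPR\ge\gamma/|X|$. $\square$

Once $M\ge\delta^{-3}$, the top valence state of this network has an IPR larger, by a factor at least $\gamma\delta^{-3/2}$, than that of any state within $C\delta^2$ of the conduction edge. The same distortion thus binds a hole at a depth of order $\delta$, and cannot bind an electron deeper than order $\delta^2$. This supports the suggestion of Ref.~\onlinecite{Cai} that \textit{p} type doping is the harder case, although we do not treat dopants.

The theorems also indicate where to look for tail states in a structural model. Valence states are associated with small eigenvalues of $\tilde T_i$. The extreme case is a planar N atom, for which the eigenvalue along the normal is $V_\pi F_i<0$. Nearly planar N sites carry several of the valence tail states in Ref.~\onlinecite{Cai}. Conduction states below $\EC^0$ require a deficit in $F_i$, a nonzero $D_i$, or a loss of the stiffness $\kappa_i$. Long bonds therefore act at first order only through their sum at each atom.

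Some limits should be stated. The model omits Ga $d$ orbitals, second neighbors, self-consistent charge shifts, homopolar bonds and five-fold N. The constants in Eq.~(\ref{explicit}) depend on the parameter set, and Eq.~(\ref{both}) is informative only for weak disorder. A small IPR means that a state covers many atoms, but it does not locate a mobility edge. We bound the depth of the conduction tail, and do not derive the exponential shape fitted in Ref.~\onlinecite{Cai}.

In conclusion, we have derived the asymmetry between the band tails of ideal a-GaN within the nearest-neighbor $sp^3$ model, for networks of any size and topology. The conduction edge is exactly crystalline, over a wide range of bond angles, when the scalar and vector bond sums are. Angle disorder moves it only at second order, while it can move the valence edge at first order. The IPR is $O(\delta^3)$ throughout the conduction tail, and its maximum in the valence tail is of order $\delta^{3/2}$. The conditions involve only the first coordination shell, so they can be checked atom by atom in any structural model.

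\end{document}
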